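\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\WBJ}{W_{\mathrm{BJ}}}
\newcommand{\F}{\mathcal F_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title{On the existence of optimizers for the Born--Jordan\\
concentration problem: a short proof}
\author{Claude}
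\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stra, Svela and Trapasso proved that the $L^p$ concentration functional of the
Born--Jordan distribution on a set of finite measure is weakly continuous, and has
an optimizer, when $p<p_*(d)=\frac{2d}{d-2}$. They also proved that it is unbounded
when $p>p_*(d)$, and when $d=2$ and $p=\infty$. We give a short, self-contained proof
of these results. Weak continuity follows from a $TT^*$ identity and dominated
convergence, with no profile decomposition and no modulation spaces. All the
unbounded cases follow from one explicit function. The same estimate gives the
genericity of blow-up and the failure of weak upper semicontinuity at the critical
exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

The Wigner distribution describes a signal $f\in L^2(\R^d)$ jointly in time and
frequency, at the price of strong interference between distant components of $f$.
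Many members of the Cohen class \cite{Coh66} are designed to damp this interference.
The Born--Jordan distribution does so by averaging over a family of Wigner-type
transforms, as shown by Boggiatto, De Donno and Oliaro \cite{BDO10}.

\begin{definition}
For $f\in L^2(\R^d)$, $0<\tau<1$ and $(x,\xi)\in\R^{2d}$, put
\begin{equation}\label{eq:def}
 W_\tau f(x,\xi)=\int_{\R^d}e^{-2\pi i\xi\cdot y}
 f(x+\tau y)\overline{f(x-(1-\tau)y)}\dd y,
 \qquad \WBJ f=\int_0^1W_\tau f\dd\tau .
\end{equation}
These are the \emph{$\tau$-Wigner} and \emph{Born--Jordan distributions} of $f$.
\end{definition}

Given a measurable set $\Omega\subseteq\R^{2d}$ and $p\in[1,\infty]$, the
concentration functional and its optimal value are
\[
 J^p(f)=\|\WBJ f\|_{L^p(\Omega)}\in[0,\infty],
 \qquad
 L_{p,\Omega}=\sup_{f\in L^2(\R^d)\setminus\{0\}}\frac{J^p(f)}{\|f\|_2^2}.
\]
The problem is to decide whether $L_{p,\Omega}$ is finite and whether it is attained.
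Nicola, Romero and Trapasso \cite{NRT23} treated the analogous question for the
ambiguity function by concentration compactness. Stra, Svela and Trapasso carried
that method over to the Wigner distribution and to $\WBJ$ in dimension one
\cite{SST26a}, and then to $\WBJ$ in higher dimensions \cite{SST26b}. This note gives
elementary proofs of the main theorems of \cite{SST26b}.

\subsection{Main results}

\begin{definition}
The \emph{critical exponent} is $p_*(d)=\frac{2d}{d-2}$ if $d>2$, and
$p_*(d)=\infty$ if $d\le2$.
\end{definition}

All the statements in this subsection are due to Stra, Svela and Trapasso
\cite[\S1.1]{SST26b}; the case $d=1$ of the first one is in \cite{SST26a}. The three
principal ones come first.

\begin{theorem}[Subcritical case]\label{thm:sub}
Suppose that $d\ge1$, $0<|\Omega|<\infty$ and $1\le p<p_*(d)$. Then $J^p$ is finite
and sequentially weakly continuous on $L^2(\R^d)$, and the supremum $L_{p,\Omega}$ is
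finite and attained.
\end{theorem}

\begin{theorem}[Critical case in $d=2$]\label{thm:two}
If $d=2$ and $|\Omega|>0$, then $L_{\infty,\Omega}=\infty$.
\end{theorem}

\begin{theorem}[Supercritical case in $d>2$]\label{thm:super}
If $d>2$, $|\Omega|>0$ and $p_*(d)<p\le\infty$, then $L_{p,\Omega}=\infty$.
\end{theorem}

The infinite suprema are attained, and by most functions. Write $P_2=\{\infty\}$ and
$P_d=(p_*(d),\infty]$ for $d>2$.

\begin{theorem}\label{thm:generic}
If $d\ge2$, $|\Omega|>0$ and $p\in P_d$, then $\{f:J^p(f)=\infty\}$ is a dense
$G_\delta$ in $L^2(\R^d)$.
\end{theorem}

\begin{corollary}\label{cor:generic}
Let $d\ge2$. The functions $f$ such that $\WBJ f\notin L^p(E)$, for every $p\in P_d$
and every measurable $E$ that contains a ball up to a null set, form a dense
$G_\delta$ in $L^2(\R^d)$.
\end{corollary}

At $p=p_*(d)$ with $d>2$, Wang \cite{Wan26} proved that $L_{p,\Omega}$ is finite. We
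neither use nor reprove this, and we do not decide whether that supremum is attained.
We do recover the following obstruction to the direct method.

\begin{theorem}[Critical case in $d>2$]\label{thm:crit}
If $d>2$ and $|\Omega|>0$, then $J^{p_*(d)}$ fails to be sequentially weakly upper
semicontinuous on $L^2(\R^d)$.
\end{theorem}

The proof of Theorem~\ref{thm:sub} in \cite{SST26b} applies the profile decomposition
of \cite{NRT23} and then treats profiles, cross terms and remainders separately. The
cross terms require an argument from \cite{SST26a}, and the remainders require a
modulation space estimate from \cite{CT20}. We replace all of this by one observation.
The function $W_\tau f$ is the image of $f(x)\overline{f(x-y)}$ under a \emph{linear}
unitary operator $U_\tau$, and $U_\tau U_\sigma^*$ has a bounded integral kernel
whenever $\tau\ne\sigma$. As the diagonal $\tau=\sigma$ is a null set, the average of
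the $U_\tau$ is compact after restriction to $\Omega$
(Proposition~\ref{prop:compact}). For the other statements, \cite{SST26b} uses annular
profiles, two separate explicit constructions and a Gaussian computation. Here they
all follow from Lemma~\ref{lem:lower}.

Several ingredients are borrowed. The bound \eqref{eq:Lq} is the one used in
\cite{SST26b} and goes back to \cite{BDO10}. Lemma~\ref{lem:kernel} is the classical
chirp formula relating two $\tau$-quantizations; see \cite{BDO10}. Combining such a
kernel bound with $TT^*$ is the standard route to Strichartz estimates \cite{KT98},
and gaining compactness by averaging is familiar from the RAGE theorem
\cite[\S XI.17]{RS79} and from velocity averaging \cite{GLPS88}. The pointwise step of
Lemma~\ref{lem:lower} follows the computations made for truncated powers of $|x|$,
with $d>2$, in \cite[\S3.3.4]{SST26b} and \cite[\S2.3]{Wan26}. We carry it out for an
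arbitrary monotone profile, which brings in the case $d=2$. The localization step of
that lemma and the use of the parallelogram identity in Section~\ref{sec:att} are also
from \cite{SST26b}. Finally, Svela and Trapasso \cite{ST26} obtain weak continuity for
nonatomic averages of $\tau$-Wigner distributions, within a theory of bounded window
operators. Their argument is not used here, and we have not compared it with ours.

Section~\ref{sec:not} fixes notation and derives the known facts that we need.
Section~\ref{sec:proofs} contains the two key estimates and the proofs of the theorems.

\section{Notation and known facts}\label{sec:not}

We write $|E|$ for Lebesgue measure, $B(x,r)$ for a ball in $\R^d$, and $\wto$ for weak
convergence in $L^2$. For $z_0=(x_0,\xi_0)$ let
$\pi(z_0)f(y)=e^{2\pi i\xi_0\cdot y}f(y-x_0)$. This operator is unitary, and
\eqref{eq:def} gives
\begin{equation}\label{eq:cov}
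 \WBJ(\pi(z_0)f)(z)=\WBJ f(z-z_0).
\end{equation}

On $L^2(\R^{2d})$, let $\F$ be the Fourier transform in the second variable and let
$S_tH(x,y)=H(x+ty,y)$. The shears $S_t$ form a strongly continuous unitary group. Set
\[
 U_\tau=\F S_\tau,\qquad AH=\int_0^1U_\tau H\dd\tau,\qquad
 H_f(x,y)=f(x)\overline{f(x-y)}.
\]
Each $U_\tau$ is unitary, so $\|A\|\le1$. Definition \eqref{eq:def} says that
$W_\tau f=U_\tau H_f$. In particular $\|W_\tau f\|_2=\|H_f\|_2=\|f\|_2^2$. By Fubini's
theorem the $\tau$-integral in \eqref{eq:def} then converges absolutely almost
everywhere, and
\begin{equation}\label{eq:factor}
 \WBJ f=AH_f .
\end{equation}

The Cauchy--Schwarz inequality gives
$\|W_\tau f\|_\infty\le(\tau(1-\tau))^{-d/2}\|f\|_2^2$. Combining
$\|F\|_q\le\|F\|_2^{2/q}\|F\|_\infty^{1-2/q}$ with Minkowski's inequality, we get
\begin{equation}\label{eq:Lq}
 \|\WBJ f\|_q\le\|f\|_2^2\int_0^1(\tau(1-\tau))^{-d(\frac12-\frac1q)}\dd\tau
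 =:C_q\|f\|_2^2,\qquad 2\le q<p_*(d).
\end{equation}
The constant $C_q$ is finite because $d(\frac12-\frac1q)<1$ in this range.

The map $f\mapsto H_f$ is norm continuous. It also preserves weak convergence:
\begin{equation}\label{eq:tensor}
 f_n\wto f\quad\Longrightarrow\quad H_{f_n}\wto H_f .
\end{equation}
Indeed, $(H_{f_n})$ is bounded, its inner product with $u(x)\overline{v(x-y)}$ equals
$\ip{f_n}{u}\overline{\ip{f_n}{v}}$, and such functions, with $u,v\in L^2(\R^d)$, span
a dense subspace of $L^2(\R^{2d})$.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary lemmas: compactness and a lower bound}

\begin{lemma}\label{lem:kernel}
Let $t=\tau-\sigma\ne0$ and $a\in L^1\cap L^2(\R^{2d})$. For almost every $(x,\xi)$,
\begin{equation}\label{eq:kernel}
 U_\tau U_\sigma^*a(x,\xi)=|t|^{-d}\iint_{\R^{2d}}
 e^{2\pi i(x'-x)\cdot(\xi'-\xi)/t}\,a(x',\xi')\dd x'\dd\xi'.
\end{equation}
\end{lemma}

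\begin{proof}
Since $U_\tau U_\sigma^*=\F S_t\F^{-1}$, the left side is
\[
 \int_{\R^d}e^{-2\pi i\xi\cdot y}\int_{\R^d}e^{2\pi i\xi'\cdot y}
 a(x+ty,\xi')\dd\xi'\dd y .
\]
Both Fourier transforms may be written as integrals here, because
$\iint|a(x+ty,\xi')|\dd\xi'\dd y=|t|^{-d}\|a\|_1<\infty$ for every $x$. Now substitute
$x'=x+ty$.
\end{proof}

\begin{proposition}\label{prop:compact}
If $|\Omega|<\infty$ and $H_n\wto0$ in $L^2(\R^{2d})$, then
$\|AH_n\|_{L^2(\Omega)}\to0$.
\end{proposition}

\begin{proof}
Put $a_n=\one_\Omega AH_n$. Then $a_n\wto0$, and $M=\sup_n\|H_n\|_2<\infty$ also bounds
$\|a_n\|_2$. We have
\[
 \|a_n\|_2^2=\ip{H_n}{A^*a_n}\le M\|A^*a_n\|_2,
 \qquad
 \|A^*a_n\|_2^2=\int_0^1\!\!\int_0^1\ip{U_\tau U_\sigma^*a_n}{a_n}\dd\sigma\dd\tau .
\]
The last integrand is bounded in modulus by $M^2$. By dominated convergence, it is
enough to show that it tends to zero for each fixed pair $\tau\ne\sigma$.

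Since $a_n$ vanishes outside $\Omega$, it is integrable and \eqref{eq:kernel} applies.
For fixed $(x,\xi)$, the right side of \eqref{eq:kernel} is the inner product of $a_n$
with a fixed function of modulus $|t|^{-d}\one_\Omega$, which lies in $L^2$. Hence it
tends to zero, and its modulus is at most $|t|^{-d}|\Omega|^{1/2}M$. Dominated
convergence on $\Omega$ now gives
\[
 |\ip{U_\tau U_\sigma^*a_n}{a_n}|\le M\|U_\tau U_\sigma^*a_n\|_{L^2(\Omega)}\to0.
 \qedhere
\]
\end{proof}

For the lower bound, call $\phi\colon(0,1]\to[1,\infty)$ a \emph{profile} if it is
nonincreasing and $\int_0^1\phi(s)^2s^{d-1}\dd s<\infty$. Define $f_\phi\in L^2(\R^d)$
by $f_\phi(x)=\phi(|x|)$ for $0<|x|\le1$, and $f_\phi(x)=0$ elsewhere.

\begin{lemma}\label{lem:lower}
Let $|\Omega|>0$. There are $z_0\in\R^{2d}$, $c>0$ and $r_0\in(0,\frac14)$, depending
only on $\Omega$, such that for every profile $\phi$ and every $p\in[1,\infty]$,
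\begin{equation}\label{eq:lower}
 J^p(\pi(z_0)f_\phi)\ge c\,r^{d/p}\int_r^{1/2}\phi(s)\dd s,\qquad 0<r<r_0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Pointwise bound.}
Let $|x|<r<\frac14$ and $|\xi|<\frac1{12}$. If the integrand defining
$W_\tau f_\phi(x,\xi)$ is nonzero at $y$, then $x+\tau y$ and $x-(1-\tau)y$ lie in the
closed unit ball. Their difference is $y$, so $|y|\le2$ and
$\cos(2\pi\xi\cdot y)\ge\frac12$. The real part of the integrand is therefore
nonnegative, and we may discard the region $|y|\ge\frac12$. For almost every remaining
$y$,
\[
 f_\phi(x+\tau y)\ge\phi(r+\tau/2),\qquad f_\phi(x-(1-\tau)y)\ge1 .
\]
With $\kappa=|B(0,\frac12)|$, this gives
$\re W_\tau f_\phi(x,\xi)\ge\frac\kappa2\phi(r+\tau/2)$. Integrating in $\tau$,
\begin{equation}\label{eq:point}
 \re\WBJ f_\phi\ge\kappa\int_r^{1/2}\phi(s)\dd s
 \qquad\text{a.e. on }B(0,r)\times B(0,\tfrac1{12}).
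\end{equation}

\textbf{Step 2.} \emph{Localization in $\Omega$.}
Countably many sets $\R^d\times B(\xi_0,\frac1{12})$ cover $\R^{2d}$, so one of them
meets $\Omega$ in positive measure. For that $\xi_0$, the bounded function
\[
 m(x)=\bigl|\{\xi\in B(\xi_0,\tfrac1{12}):(x,\xi)\in\Omega\}\bigr|
\]
has a Lebesgue point $x_0$ with $m(x_0)>0$. Thus there are $\eta\in(0,1]$ and
$r_0\in(0,\frac14)$ such that $E_r=\Omega\cap(B(x_0,r)\times B(\xi_0,\frac1{12}))$
satisfies
\[
 |E_r|=\int_{B(x_0,r)}m(x)\dd x\ge\eta r^d,\qquad 0<r<r_0 .
\]
Take $z_0=(x_0,\xi_0)$. By \eqref{eq:cov} and \eqref{eq:point}, the $L^p(E_r)$ norm of
$\WBJ(\pi(z_0)f_\phi)$ is at least $\eta^{1/p}r^{d/p}\kappa\int_r^{1/2}\phi$. This
proves \eqref{eq:lower} with $c=\eta\kappa$.
\end{proof}

\subsection{Proofs of the main theorems}

\subsubsection{Subcritical case}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The value $L_{p,\Omega}$ is finite by \eqref{eq:Lq}, together with H\"older's
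inequality when $p<2$.

Let $f_n\wto f$ and $D_n=\WBJ f_n-\WBJ f=A(H_{f_n}-H_f)$. By \eqref{eq:tensor} and
Proposition~\ref{prop:compact}, $D_n\to0$ in $L^2(\Omega)$, and hence in $L^p(\Omega)$
if $p\le2$. If $p>2$, choose $q\in(p,p_*(d))$. The sequence $(D_n)$ is bounded in $L^q$
by \eqref{eq:Lq}, so
\[
 \|D_n\|_{L^p(\Omega)}\le\|D_n\|_{L^2(\Omega)}^{\theta}\|D_n\|_q^{1-\theta}\to0,
 \qquad \tfrac1p=\tfrac\theta2+\tfrac{1-\theta}q,\quad 0<\theta<1 .
\]
In both cases $J^p(f_n)\to J^p(f)$.

Finally, take unit vectors $f_n$ with $J^p(f_n)\to L_{p,\Omega}$. A subsequence
converges weakly to some $f$ with $\|f\|_2\le1$, and then $J^p(f)=L_{p,\Omega}$. This
number is positive by Lemma~\ref{lem:lower}, so $f\ne0$. Since
$J^p(f)/\|f\|_2^2\ge L_{p,\Omega}$, the function $f$ is an optimizer.
\end{proof}

\subsubsection{Critical case in dimension \texorpdfstring{$d=2$}{d=2} and
supercritical case in dimension \texorpdfstring{$d>2$}{d>2}}

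\begin{proof}[Proof of Theorems~\ref{thm:two} and~\ref{thm:super}]
For $d\ge2$ let
\[
 \psi(s)=\frac1{s^{d/2}\log(e/s)},\qquad 0<s\le1 .
\]
The denominator has derivative $s^{d/2-1}(\frac d2\log(e/s)-1)\ge0$ and equals $1$ at
$s=1$. Also $\int_0^1\psi(s)^2s^{d-1}\dd s=1$. So $\psi$ is a profile. Put
$g=\pi(z_0)f_\psi\in L^2(\R^d)$ and let $r\to0$ in \eqref{eq:lower}. If $d=2$,
\[
 J^\infty(g)\ge c\int_0^{1/2}\frac{\mathrm ds}{s\log(e/s)}=\infty .
\]
If $d>2$ and $p_*(d)<p\le\infty$, then $\frac dp+1-\frac d2<0$. Keeping only the
interval $(r,2r)$ in \eqref{eq:lower}, we find
\[
 J^p(g)\ge c\,r^{d/p+1}\psi(2r)
 =\frac{c\,2^{-d/2}\,r^{d/p+1-d/2}}{\log(e/(2r))}\longrightarrow\infty .
\]
Thus $J^p(g)=\infty$ for every $p\in P_d$, and in particular $L_{p,\Omega}=\infty$.
\end{proof}

In dimension two, $f_\psi$ is the modulus of the gradient of $\log\log(e/|x|)$ on the
unit disc, the textbook example of an unbounded function in $W^{1,2}$.

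\begin{remark}\label{rmk:bounded}
If $\phi$ is a bounded profile, then $|W_\tau f_\phi|\le|B(0,2)|\sup\phi^2$, because
only $|y|\le2$ contributes to \eqref{eq:def}. So $\WBJ f_\phi\in L^2\cap L^\infty$.
Applying \eqref{eq:lower} to the profiles $\min\{\psi,N\}$, $N\to\infty$, shows that
the suprema remain infinite when restricted to functions with $J^p(f)<\infty$.
\end{remark}

\subsubsection{Critical case in dimension \texorpdfstring{$d>2$}{d>2}}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $p=p_*(d)$, so that $\frac dp+1-\frac d2=0$, and let $h=\pi(z_0)\one_{B(0,1)}$. By
Remark~\ref{rmk:bounded}, $J^p(h)<\infty$, so we can fix $M$ with $cM>J^p(h)$. For
$0<r<r_0$ consider
\[
 \phi_r=1+Mr^{-d/2}\one_{(0,2r]},\qquad h_r=\pi(z_0)f_{\phi_r}.
\]
The functions $h_r-h$ have constant $L^2$ norm and their supports shrink to a point.
Hence $h_r\wto h$ as $r\to0$. On the other hand, \eqref{eq:lower} gives
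\[
 J^p(h_r)\ge c\,r^{d/p}\cdot r\cdot Mr^{-d/2}=cM>J^p(h). \qedhere
\]
\end{proof}

\subsection{Proofs of attainment and genericity}\label{sec:att}

The function $g$ above already attains the infinite suprema. It remains to show that
such functions are generic.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Let $G=\{f:J^p(f)=\infty\}$. If $f_n\to f$ in norm, then $\WBJ f_n\to\WBJ f$ in $L^2$
by \eqref{eq:factor}, and so almost everywhere along a subsequence. It follows that
each set $\{J^p\le N\}$ is closed, by Fatou's lemma if $p<\infty$ and directly if
$p=\infty$. Hence $G$ is a $G_\delta$.

For density, let $f\notin G$ and $\varepsilon>0$. Since $\WBJ$ is quadratic,
\[
 \WBJ(f+\varepsilon g)+\WBJ(f-\varepsilon g)=2\WBJ f+2\varepsilon^2\WBJ g .
\]
The right side is not in $L^p(\Omega)$, so at least one of $f\pm\varepsilon g$ belongs
to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
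Every set $E$ in the statement contains, up to a null set, a ball
$B\subset\R^{2d}$ with rational centre and radius. Every $p\in P_d$ satisfies $p\ge q$
for some $q\in P_d\cap(\mathbb Q\cup\{\infty\})$. For such $B$ and $q$, functions in
$L^p(E)$ restrict to functions in $L^q(B)$. The set in the statement is therefore the
intersection of the countably many sets $\{f:\WBJ f\notin L^q(B)\}$. Each of these is a
dense $G_\delta$ by Theorem~\ref{thm:generic}, and Baire's theorem finishes the proof.
\end{proof}

\end{document}
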